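# The Steinberg multiplicity in the top cohomology of congruence subgroups: counterexamples and the correct formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalamandre's main theorem asserts that, outside a few small ranks, the Steinberg representation of $\mathrm{SL}_n(\mathcal O/\mathfrak p)$ occurs exactly once in the top cohomology of the principal congruence subgroup of level $\mathfrak p$. We show that this is false, with counterexamples that can be checked by hand. We then give a formula for the multiplicity for every number field, prime and rank. The proof uses no $S$-arithmetic groups, no Eisenstein series and none of Franke's theory.

## 1. Results

Let $F$ be a number field of signature $(r,s)$, with ring of integers $\mathcal O$ and class number $h$. Let $\mathfrak p$ be a nonzero prime and $k=\mathcal O/\mathfrak p$. For $n\ge2$, let $\Gamma_n(\mathfrak p)\subset \mathrm{SL}_n(\mathcal O)$ be the principal congruence subgroup and $\nu$ its virtual cohomological dimension. Write $m_n$ for the multiplicity of $\mathrm{St}_n(k)$ in $H^\nu(\Gamma_n(\mathfrak p);\mathbb C)$. Put
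$$n_0=\begin{cases}4&F=\mathbb Q,\\3&F\text{ imaginary quadratic},\\2&\text{otherwise.}\end{cases}$$

Theorem A of [Sca] states that $m_n=1$ whenever $n\ge n_0$. **That statement is false, so it cannot be proved at full strength.**

**Theorem 1.**

(a) We always have $m_2\ge h$. For example, $m_2\ge2$ for $F=\mathbb Q(\sqrt{10})$ and every $\mathfrak p$.

(b) For $F=\mathbb Q$ and $\mathfrak p=(11)$, we have $m_n\ge2$ for all $n\ge2$.

The error is in [Sca, Theorem 4.4]. Its proof identifies a term $E_2^{n-1,q}$ with a cokernel indexed by the $n-1$ finite simple reflections. A chamber of the affine building has $n$ facets, so one map has been omitted. The true term is a quotient of that cokernel, and its dimension bounds the multiplicity from below rather than from above.

To state the correct result, let $\Lambda$ be a projective $\mathcal O$-module of rank $n\ge1$. Let $S(\Lambda)$ be the Steinberg representation of $\mathrm{GL}(\Lambda/\mathfrak p\Lambda)$, and put
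$$D(\Lambda)=H^{n-1}(\mathrm{SL}(\Lambda);S(\Lambda)).$$
Let $I(\Lambda)\subset D(\Lambda)$ be the image of the compactly supported cohomology of the locally symmetric space. The group $\mathrm{GL}(\Lambda)/\mathrm{SL}(\Lambda)=\mathcal O^\times$ acts on $I(\Lambda)$. Write $i_\epsilon(\Lambda)$ for the dimension of the eigenspace of a character $\epsilon$. In rank one, $I(\Lambda)=\mathbb C$ with trivial action.

**Theorem 2.** Let $n\ge2$.

(a) If $\mathcal O^\times$ is infinite, then $m_n=h^{n-1}$.

(b) If $\mathcal O^\times$ is finite, then
$$m_n=\sum_{\epsilon}\ \sum_{(\Lambda_0,\dots,\Lambda_\ell)}\ \prod_j i_\epsilon(\Lambda_j).$$
Here $\epsilon$ runs over the characters of $\mathcal O^\times$. The inner sum runs over ordered sequences of isomorphism classes of nonzero projective modules, each of rank less than $n_0$, with direct sum $\mathcal O^n$.

(c) For $F=\mathbb Q$ and $\mathfrak p=(p)$, let $g_p$ be the genus of $X_0(p)$ and let $c_p=\dim H^2(\mathrm{SL}_3(\mathbb Z);\mathrm{St}_3(\mathbb F_p))$. Then $m_n$ is the coefficient of $t^n$ in
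$$\frac1{1-t-g_pt^2-c_pt^3}+\frac1{1-g_pt^2}.$$

In (b), the sequences of rank-one modules contribute $h^{n-1}$, and every term is nonnegative. This gives the exact domain of validity of the original claim.

**Corollary 3.** For $n\ge n_0$, the equality $m_n=1$ is equivalent to the following condition.

- If $\mathcal O^\times$ is infinite: $h=1$.
- If $F$ is imaginary quadratic: $h=1$, $i_1(\mathcal O^2)=0$, and, when $n$ is even, $I(\mathcal O^2)=0$.
- If $F=\mathbb Q$: $g_p=c_p=0$.

Over $\mathbb Q$ the claim therefore fails for every $p\notin\{2,3,5,7,13\}$. It holds for $p\le5$ by [MPP]. For $p=7,13$ it is equivalent, for all $n\ge 4$ at once, to $c_p=0$. We do not evaluate these two numbers, nor the rank-two numbers for imaginary quadratic fields. See [Po] for related rank-three computations.

**Previous work.** The computations of Lee–Szczarba [LSz], Miller–Patzt–Putman [MPP] and Pal [Pal] imply $m_n=1$ when $\mathcal O$ is Euclidean and the image of $\mathcal O^\times$ has index at most two in $k^\times$. Lee–Schwermer [LSc] analysed the case $n=3$ over $\mathbb Q$. Church–Farb–Putman [CFP] showed that ideal classes produce top cohomology, and [MPP] showed that modular curves do. Our counterexamples use these two ideas.

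**What is new.** The new results are the disproof and the formula in all ranks. The argument of [Sca] rests on the theorem of Blasius–Franke–Grunewald, and hence on Franke's theory. Ours uses one Fourier expansion and one spectral sequence, together with the Borel–Serre compactification and standard facts about representations of real groups.

We borrow the use of square-integrable forms from Borel [Bo], the Fourier induction from Piatetski-Shapiro and Shalika [Sh], and weight truncation from Goresky–Harder–MacPherson [GHM]. The principle that the finite Steinberg representation forces genericity is known for $p$-adic groups [BM]. Proposition 8 overlaps with theorems of Li–Sun [LiS] and Bader–Sauer [BaS], which we do not use.

## 2. The counterexamples

View $\mathrm{St}_n$ as the space of top cycles of the Tits building, inside the complex vector space on complete flags. Borel–Serre duality [BS] gives
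$$m_n=\dim\operatorname{Hom}_{\mathrm{SL}_n(\mathcal O)}(\mathrm{St}_n(F),\mathrm{St}_n(k)).$$
For a subspace $W\subset F^n$, let $\overline W\subset k^n$ be the reduction of $W\cap\mathcal O^n$. Reducing flags gives one equivariant map, $\mathrm{red}$.

**Proof of Theorem 1(a).** Identify $\mathrm{St}_2(k)$ with $\mathbb C[\mathbb P^1(k)]$ modulo constants. For an ideal class $\mathfrak c$, define an equivariant map $\phi_{\mathfrak c}$ on $\mathbb C[\mathbb P^1(F)]$. It sends $[W]$ to $[\overline W]$ if $W\cap\mathcal O^2$ has class $\mathfrak c$, and to $0$ otherwise.

Every class occurs, and $\mathrm{SL}_2(\mathcal O)$ is transitive on $\mathbb P^1(k)$. So there are lines $W,W'$ of class $\mathfrak c$ with different reductions. Among our $h$ maps, exactly $\phi_{\mathfrak c}$ is nonzero on the cycle $[W]-[W']$. Their restrictions to $\mathrm{St}_2(F)$ are therefore independent. ∎

**Proof of Theorem 1(b).** Let $x\in\mathbb P^1$ denote the line through $xe_1+e_2$. By Manin [Ma], the $\mathbb C[\mathrm{PSL}_2(\mathbb Z)]$-module $\mathrm{St}_2(\mathbb Q)$ is presented by the generator $[\infty]-[0]$ and the relations $1+\sigma$ and $1+\tau+\tau^2$. Here $\sigma x=-1/x$ and $\tau x=1/(1-x)$.

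Define $z=\sum z(x)[x]\in\mathrm{St}_2(\mathbb F_{11})$ by

| $x$ | $0,\infty,\pm1$ | $\pm2$ | $\pm3$ | $\pm4$ | $\pm5$ |
|---|---|---|---|---|---|
| $z(x)$ | $0$ | $2$ | $1$ | $-1$ | $-2$ |

Then $z(-1/x)=-z(x)$. Also $z$ sums to zero on each $\tau$-orbit:
$$\{0,1,\infty\},\quad\{2,-1,-5\},\quad\{3,5,-3\},\quad\{4,-4,-2\}.$$
Both $z$ and the generator are fixed by $x\mapsto-x$. Hence $[\infty]-[0]\mapsto z$ defines a $\mathrm{GL}_2(\mathbb Z)$-equivariant map. For every plane $W\subset\mathbb Q^n$ we obtain a map $\phi_W:\mathrm{St}(W)\to\mathrm{St}(\overline W)$, independent of the choice of a basis of $W\cap\mathbb Z^n$.

Group the flags in a cycle $\xi\in\mathrm{St}_n(\mathbb Q)$ by their members of dimension at least two:
$$\xi=\sum_{W_2\subset\dots\subset W_n}(\xi_{W_\bullet},W_2,\dots,W_n).$$
The cycle condition gives $\xi_{W_\bullet}\in\mathrm{St}(W_2)$. Put
$$\Phi(\xi)=\sum(\phi_{W_2}(\xi_{W_\bullet}),\overline W_2,\dots,\overline W_n).$$
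This is an equivariant map to the vector space on complete flags of $\mathbb F_{11}^n$. Declare those flags orthonormal.

Let $A=[e_1,\dots,e_n]$ be the standard apartment class, the signed sum of the $n!$ coordinate flags. Every flag occurring in $\Phi(A)$ starts with a non-coordinate line in a coordinate plane. Thus
$$\langle\Phi(A),\mathrm{red}\,A\rangle=0,\qquad \langle\mathrm{red}\,A,\mathrm{red}\,A\rangle=n!.$$
Now let $A'=[2e_1+e_2,e_2,\dots,e_n]\in\mathrm{St}_n(\mathbb F_{11})$. The flags common to $\Phi(A)$ and $A'$ start with $\langle2e_1+e_2\rangle\subset\langle e_1,e_2\rangle$. There are $(n-2)!$ of them, and each contributes $z(2)=2$. So
$$\langle\Phi(A),A'\rangle=2\,(n-2)!\ne0.$$
The orthogonal projection of $\Phi$ to $\mathrm{St}_n(\mathbb F_{11})$ is therefore linearly independent of $\mathrm{red}$. ∎

## 3. Notation

Let $\Lambda$ be projective of rank $n$. Put $\Gamma=\mathrm{SL}(\Lambda)$, $S=S(\Lambda)$ and $G=\mathrm{SL}_n(F\otimes\mathbb R)$. Let $K\subset G$ be maximal compact, $X=G/K$ and $Y=\Gamma\backslash X$. Forms on $Y$ are $\Gamma$-invariant forms on $X$. Throughout, $V$ is a finite-dimensional complex representation of $G$.

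The group $\Gamma$ surjects onto $\mathrm{SL}_n(k)$. We use the following standard facts about $S$ [Ca, Ch. 6]:

- It is irreducible and self-dual for $\mathrm{SL}_n(k)$, and scalars act trivially.
- Its restriction to the upper unitriangular group is the regular representation.
- Its invariants under the unipotent radical of a parabolic form the Steinberg representation of the Levi factor.

Since $\nu=\dim X-(n-1)$ by [BS], transfer and Poincaré duality give, for $\Lambda=\mathcal O^n$,
$$m_n=\dim H^\nu(\Gamma;S)=\dim H_c^{n-1}(Y;S).\tag{1}$$

## 4. Square-integrable forms of low degree are exact

Let $\mathcal H$ be the unitary $G$-representation on square-integrable functions $f:G\to S$ satisfying $f(\gamma g)=\gamma f(g)$ for $\gamma\in\Gamma$. Let $N\subset G$ be the upper unitriangular group. For $x\in F\otimes\mathbb R$, put $\mathbf e(x)=\exp(2\pi i\operatorname{Tr}x)$.

**Lemma 4.** Every irreducible closed subrepresentation $\pi\subset\mathcal H$ is generic. That is, its smooth vectors carry a nonzero continuous functional transforming under $N$ by a nondegenerate character.

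*Proof.* Write $\Lambda=\mathcal O^{n-1}\oplus\mathfrak c$ with $\mathfrak c$ an ideal prime to $\mathfrak p$. Fix a nontrivial additive character $\chi_0$ of $k$. Choose $0\ne\lambda\in S^*$ transforming under the unitriangular group by $\chi(u)=\chi_0(\sum u_{i,i+1})$.

Take a smooth vector $0\ne f\in\pi$. Its values span $S$, by irreducibility of $S$. So $\varphi=\lambda\circ f$ is nonzero. For some ideal $\mathfrak a$ prime to $\mathfrak p$,
$$\varphi(\gamma g)=\chi(\bar\gamma)\varphi(g)\quad\text{whenever }\gamma\in\Gamma_n(\mathfrak a)\text{ is upper unitriangular mod }\mathfrak p.\tag{2}$$
After shrinking $\mathfrak a$, property (2) survives left translation of $\varphi$ by any $\delta\in\mathrm{SL}_n(\mathcal O_{(\mathfrak p)})$ with $\delta\equiv1\pmod{\mathfrak p}$.

Let $U_j\subset N$ consist of the matrices whose first $j$ columns are those of the identity. We show by downward induction on $j$ that, after such a translation, there are $a_j,\dots,a_{n-1}\in F^\times$ with
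$$\varphi_j(g):=\operatorname*{mean}_{u\in U_j}\ \varphi(ug)\,\mathbf e\Big(-\sum_{i\ge j}a_iu_{i,i+1}\Big)\not\equiv0.$$
The mean is taken over the compact quotient by any sufficiently small arithmetic lattice. The case $j=n$ says that $\varphi\ne0$.

Suppose the statement holds for some $j\ge2$. For $x\in(F\otimes\mathbb R)^{j-1}$, let $u(x)$ be the identity matrix with $x$ inserted above the diagonal in column $j$. Conjugation by $u(x)$ preserves $U_j$ and its character. By (2),
$$\varphi_j(u(x)g)=\chi_0(\bar x_{j-1})\varphi_j(g)\qquad(x\in\mathfrak a^{j-1}).$$
For some $g$, the periodic function $x\mapsto\varphi_j(u(x)g)$ has a nonzero Fourier coefficient at some $\xi\in F^{j-1}$. If $\mathfrak d$ is the different, the displayed identity forces
$$\xi_i\in(\mathfrak{ad})^{-1}\ \ (i<j-1),\qquad \xi_{j-1}\in(\mathfrak{adp})^{-1}\setminus(\mathfrak{ad})^{-1}.$$
Thus $\xi_{j-1}\ne0$, and $\xi_i/\xi_{j-1}\in\mathfrak p\mathcal O_{(\mathfrak p)}$ for $i<j-1$.

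Let $\delta$ be the identity matrix with row $j-1$ replaced by $(\xi/\xi_{j-1},0,\dots,0)$. It is congruent to $1$ modulo $\mathfrak p$, and it preserves $U_j$ and its character. It also satisfies $\xi\cdot x=\xi_{j-1}(\delta x)_{j-1}$. Replacing $\varphi(g)$ by $\varphi(\delta^{-1}g)$ therefore moves the frequency $\xi$ to $(0,\dots,0,\xi_{j-1})$. This completes the step, with $a_{j-1}=\xi_{j-1}$.

Keep the final translation and the $a_i$ fixed. Then $f\mapsto\varphi_1(1)$ is a continuous functional of the required kind, and it is nonzero on a right translate of our vector. ∎

Put
$$q_0=r\lfloor n^2/4\rfloor+s\binom n2.$$
Then $q_0\ge n-1$ always, and $q_0\ge n$ exactly when $n\ge n_0$. Give the bundle $X\times V$ its usual $G$-invariant metric [BW, Ch. II], and give $S$ an invariant inner product.

**Proposition 5.** For $q<q_0$, every smooth, closed, square-integrable $q$-form on $Y$ with values in $S\otimes V$ is exact.

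*Proof.* We may assume $V$ irreducible. Let $\mathfrak g=\mathfrak k\oplus\mathfrak s$ be the complexified Cartan decomposition. We use three facts about irreducible unitary representations $\pi$ of $G$.

1. Only finitely many satisfy $H^*(\mathfrak g,K;\pi\otimes V)\ne0$. Each is a module $A_{\mathfrak q}(\lambda)$ attached to a $\theta$-stable parabolic $\mathfrak q=\mathfrak l\oplus\mathfrak u$. Its cohomology vanishes below degree $\dim(\mathfrak u\cap\mathfrak s)$ [VZ, §5].
2. Such a module has Gelfand–Kirillov dimension $\dim K_{\mathbb C}\cdot(\mathfrak u\cap\mathfrak s)$ (see [Kob, §2]). This is at most $\dim(\mathfrak u\cap\mathfrak k)+\dim(\mathfrak u\cap\mathfrak s)=\dim\mathfrak u$.
3. A generic $\pi$ has Gelfand–Kirillov dimension $\dim N$, the number of positive roots of $\mathfrak g$ [Kos, Vo].

So if $\pi$ is generic and has cohomology, then $\mathfrak q$ is a Borel subalgebra. Its cohomology then vanishes below
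$$\dim(\mathfrak u\cap\mathfrak s)=\tfrac12(\dim\mathfrak s-\operatorname{rk}\mathfrak g+\operatorname{rk}\mathfrak k)=q_0.$$

The space of square-integrable $q$-forms is $\operatorname{Hom}_K(\wedge^q\mathfrak s,\mathcal H\otimes V)$. Decompose $\mathcal H$ as a direct integral over the unitary dual. By Kuga's lemma, the Laplacian acts on $\operatorname{Hom}_K(\wedge^q\mathfrak s,\pi\otimes V)$ by a scalar. When that scalar is zero, this space equals $H^q(\mathfrak g,K;\pi\otimes V)$ [BW, II.2–3].

A nonzero square-integrable harmonic $q$-form would thus give positive measure to the finite set of $\pi$ with cohomology in degree $q$. One of them would be an atom, hence a subrepresentation of $\mathcal H$. It would be generic by Lemma 4, which is impossible for $q<q_0$.

Now let $\omega$ be as in the statement. Its component orthogonal to $d\Omega_c^{q-1}$ is weakly closed and coclosed, hence harmonic, hence zero. So $\omega$ lies in the $L^2$-closure of $d\Omega_c^{q-1}$. It therefore pairs to zero with every closed compactly supported form with dual coefficients. By Poincaré duality it is exact. ∎

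## 5. One spectral sequence

### Flags and corners

A *flag* $P$ is a chain, possibly empty, of nonzero proper subspaces of $\Lambda\otimes F$. If $|P|=\ell$, it cuts $\Lambda$ into projective subquotients $\Lambda_0,\dots,\Lambda_\ell$, its *pieces*. Choose a splitting $\Lambda=\bigoplus\Lambda_j$.

Let $N_P\subset G$ be the unipotent radical of the stabilizer of $P$, with real Lie algebra $\mathfrak n_P$. The stabilizer in $\Gamma$ is $\Gamma_P=\Delta_P\ltimes(\Gamma\cap N_P)$, where
$$\Delta_P=\Big\{(\gamma_j)\in\prod\mathrm{GL}(\Lambda_j):\prod\det\gamma_j=1\Big\}.$$
Put $S_P=S^{\Gamma\cap N_P}=\bigotimes S(\Lambda_j)$.

Two flags are $\Gamma$-equivalent exactly when their corresponding pieces are isomorphic. Indeed, the splittings give an element of $\mathrm{GL}(\Lambda)$ carrying one to the other, and its determinant can be corrected on one piece. By Steinitz's theorem there are $h^{n-1}$ classes of complete flags.

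For $W\in P$ and $t>0$, let $a_W(t)\in G$ act by positive scalars on $W$ and on its chosen complement, with ratio $t$. Modulo $N_W:=N_{\{W\}}$, it does not depend on the complement.

We recall the geometry from [BS] and [Zu, §4]. The group $\Gamma$ acts properly and cocompactly on a manifold with corners $\overline X=\bigsqcup_Pe(P)$, where $e(\emptyset)=X$. We have $e(P)=N_P\times X_P$, where $X_P$ is a contractible symmetric space on which $\Delta_P$ acts properly. The coordinates $u\prod_{W\in Q}a_W(t_W)\,x$ on $X$ extend to a chart
$$\bigcup_{P\subset Q}e(P)=N_Q\times X_Q\times(0,\infty]^Q.$$
In this chart, $e(P)$ is the set where $t_W=\infty$ exactly for $W\in P$. Setting these coordinates to $\infty$ gives a canonical retraction $\mathrm{pr}_P$, which commutes with the stabilizer of $P$ in $G$.

A *box* at $x\in X_Q$ is a set $N_Q\times B\times(T,\infty]^Q$, with $B$ a ball around $x$. A small enough box meets its $\gamma$-translate only when $\gamma$ lies in the stabilizer $\Gamma_x\subset\Gamma_Q$ of $x$. This stabilizer contains $\Gamma\cap N_Q$ with finite index.

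Collapsing the $N_Q$-orbits in each $e(Q)$ turns $\Gamma\backslash\overline X$ into a compact Hausdorff space $\widehat Y$. The images of boxes form a basis of its topology.

### Special forms and weights

Consider forms with values in $S\otimes V$. The group $\Gamma$ acts on both factors, while real subgroups of $G$ act only on $V$.

Call a smooth form $\omega$ on $e(P)$ *special* if, for every $Q\supset P$, it agrees near $e(Q)$ with $\mathrm{pr}_Q^*\omega_Q$ for an $N_Q$-invariant form $\omega_Q$ on $e(Q)$. The case $Q=P$ says that $\omega$ is $N_P$-invariant. Let $\Omega_P$ be the complex of $\Gamma_P$-invariant special forms. Restriction $\omega\mapsto\omega_Q$ maps $\Omega_P$ to $\Omega_Q$.

For $W\in P$, an $N_P$-invariant form has *$W$-weight* $w$ if
$$a_W(t)^*\omega=t^w\,a_W(t)\cdot\omega,$$
where $a_W(t)$ acts on the values on the right-hand side. The $N_P$-invariant forms on $e(P)$ constitute the complex
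$$\Omega^*(X_P)\otimes S\otimes C^*(\mathfrak n_P;V).$$
The $a_W(t)$ act diagonalizably on the finite-dimensional last factor. They preserve specialness, and they commute with $\Gamma_P$ modulo $N_P$. Hence $\Omega_P$ is a finite direct sum of joint weight subcomplexes. Restriction preserves $W$-weights for $W\in P$.

We use two choices of thresholds:
$$\text{(L)}\quad b_W=\tfrac12\dim N_W,\qquad\qquad\text{(C)}\quad b_W=-\infty.$$
For an object attached to $P$, a superscript $+$ denotes the summand whose $W$-weight is at least $b_W$ for **every** $W\in P$. In particular $\Omega_\emptyset^+=\Omega_\emptyset$. Let $\Omega^-\subset\Omega_\emptyset$ consist of the forms with $(\omega_{\{W\}})^+=0$ for all $W$.

**Lemma 6.** In case (C), $\Omega^-$ is the complex of compactly supported forms on $Y$. In case (L), every form in $\Omega^-$ is square-integrable.

*Proof.* In case (C), the condition says that $\omega$ vanishes near the boundary.

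In case (L), cover $\widehat Y$ by finitely many boxes on which $\omega=\mathrm{pr}_Q^*\omega_Q$. Each weight component of $\omega_Q$ has $w_W<b_W$ for all $W\in Q$. Since $G$ acts by isometries, its pullback has pointwise norm $O(\prod t_W^{w_W})$. The volume element is $du\,dx\prod t_W^{-\dim N_W}\,dt_W/t_W$. The integral of the squared norm converges because $2w_W<\dim N_W$. ∎

**Lemma 7.** For either choice of thresholds there is a spectral sequence
$$E_1^{\ell,q}=\bigoplus_{\substack{P\bmod\Gamma\\|P|=\ell}}\ \bigoplus_{i+j=q}H^i\big(\Delta_P;S_P\otimes H^j(\mathfrak n_P;V)^+\big)\ \Longrightarrow\ H^{\ell+q}(\Omega^-).\tag{3}$$
Its first column is $E_1^{0,q}=H^q(\Gamma;S\otimes V)$, and $E_\infty^{0,q}$ is the image of $H^q(\Omega^-)$ in this group.

*Proof.* Alternating sums of the maps $\omega\mapsto(\omega_Q)^+$ give a complex
$$0\to\Omega^-\to\Omega_\emptyset\to\bigoplus_{|P|=1}\Omega_P^+\to\cdots\to\bigoplus_{|P|=n-1}\Omega_P^+\to0,\tag{4}$$
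with sums over $\Gamma$-classes. Its terms are global sections of sheaves on $\widehat Y$. These sheaves are fine. Indeed, a bump function on $B$, times cutoffs in the $t_W$ that equal $1$ near $\infty$, is a special function of weight zero. Such functions give partitions of unity.

Exactness of (4) can therefore be checked on stalks. At $x\in X_Q$, the stalk of special forms on $e(P)$ is the same for all $P\subset Q$. It consists of the germs along $N_Q\times\{x\}$ of $N_Q$- and $\Gamma_x$-invariant forms on $e(Q)$.

Fix a joint weight $(w_W)$, and put $J=\{W\in Q:w_W\ge b_W\}$. This weight occurs in the $P$-term exactly when $P\subset J$. If $J\ne\emptyset$, we obtain the augmented cochain complex of the simplex $J$, which is exact. If $J=\emptyset$, we obtain the identity map from $\Omega^-$ to $\Omega_\emptyset$ in that weight. Thus (4) is exact. It gives a spectral sequence with $E_1^{\ell,q}=\bigoplus H^q(\Omega_P^+)$.

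To compute these groups, include $\Omega_P$ in the complex of all $N_P$- and $\Gamma_P$-invariant forms on $e(P)$:
$$\widetilde\Omega_P=\big(\Omega^*(X_P)\otimes S_P\otimes C^*(\mathfrak n_P;V)\big)^{\Delta_P}.$$
This complex also comes from fine sheaves on $\widehat Y$.

By the Nomizu–van Est theorem [vE], invariant forms compute the cohomology of a compact nilmanifold with unipotent coefficients. Apply it to the $N_Q$-orbits for $\Omega_P$, and fibrewise to the $N_P$-orbits for $\widetilde\Omega_P$. The factor $S$ is handled by passing to a normal subgroup of finite index and taking invariants. A box meets $e(P)$ in a contractible set, so both stalk complexes at $x$ compute $H^*(\Gamma_x;S\otimes V)$. The inclusion is therefore a quasi-isomorphism. It respects weights, so it remains one on the $+$ summands.

Finally, the Levi factor acts semisimply on $C^*(\mathfrak n_P;V)$. That complex is thus equivariantly the sum of its cohomology and a contractible complex. This gives (3). ∎

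## 6. Vanishing in low degrees

**Proposition 8.** Let $\Lambda$ have rank $n$.

(a) $H^q(\Gamma;S\otimes V)=0$ for all $V$ and all $q<n-1$.

(b) $D(\Lambda)=0$ if $n\ge n_0$.

*Proof.* First suppose that (a) holds for every piece of a flag $P$. Apply Künneth to the normal subgroup $\prod\mathrm{SL}(\Lambda_j)$ of $\Delta_P$, and then apply Hochschild–Serre. We have $\sum(\operatorname{rk}\Lambda_j-1)=n-1-|P|$. So for every finite-dimensional representation $E$ of the real Levi factor,
$$H^i(\Delta_P;S_P\otimes E)=0\qquad(i<n-1-|P|).\tag{5}$$
The same argument gives
$$H^{n-1-|P|}(\Delta_P;S_P)=\Big(\bigotimes_jD(\Lambda_j)\Big)^{\Delta_P}.\tag{6}$$

Now induct on $n$. The case $n=1$ is empty. By induction, (5) holds for every nonempty flag. Use (3) with thresholds (L). Lemma 6 and Proposition 5 show that $E_\infty^{0,q}=0$ for $q<q_0$.

(a) If $V$ is irreducible, then $V^{N_W}$ is the top eigenspace of $a_W(t)$. The eigenvalue there is $t^c$ with $c\ge0$, because $a_W(t)$ has determinant one on $V$. So the $W$-weights of $H^0(\mathfrak n_P;V)$ are nonpositive, and $H^0(\mathfrak n_P;V)^+=0$ for $P\ne\emptyset$.

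Together with (5), this gives $E_1^{\ell,q}=0$ when $\ell\ge1$ and $\ell+q\le n-1$. For $q<n-1$, every differential leaving position $(0,q)$ therefore vanishes. Since $q_0\ge n-1$, we get $E_1^{0,q}=E_\infty^{0,q}=0$.

(b) Take $V=\mathbb C$. The weights of $H^1(\mathfrak n_P;\mathbb C)$ are at most $1$, while
$$b_W\ge\tfrac12[F:\mathbb Q](n-1).$$
For $n\ge n_0$, this bound exceeds $1$ unless $F$ is real quadratic and $n=2$. Outside that case, only $j\ge2$ contributes to (3) for $P\ne\emptyset$. Then (5) gives
$$E_1^{\ell,q}=0\qquad(\ell\ge1,\ \ell+q\le n).$$

In the exceptional case, the only additional term to consider is $H^1(\mathfrak n_P;\mathbb C)^{\Delta_P}$. It vanishes because $\Delta_P\cong\mathcal O^\times$ acts on $\mathfrak n_P$ by the squares of the two real embeddings.

In all cases $D(\Lambda)=E_\infty^{0,n-1}$, which is zero because $q_0\ge n$. ∎

## 7. Proof of Theorem 2

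Use (3) with $V=\mathbb C$ and thresholds (C). It converges to $H_c^*(Y;S)$. By (5) and (6), it vanishes in total degree less than $n-1$, and
$$E_1^{\ell,n-1-\ell}=\bigoplus_{\substack{P\bmod\Gamma\\|P|=\ell}}\Big(\bigotimes_jD(\Lambda_j)\Big)^{\Delta_P}.\tag{7}$$
No nonzero differential enters this diagonal. By Proposition 8(b), only flags whose pieces all have rank less than $n_0$ contribute to it.

**Part (a).** Here $n_0=2$, so only the $h^{n-1}$ classes of complete flags contribute. Each contributes $\mathbb C$. They lie in the last column, so they survive. By (1), $m_n=h^{n-1}$.

**Part (b).** Now $\mathcal O^\times$ is finite. Hence $X_P$ is the product of the symmetric spaces of the pieces, and $\prod\mathrm{SL}(\Lambda_j)$ has finite index in $\Delta_P$. Note that $I(\Lambda)=E_\infty^{0,n-1}$ in every rank.

In rank two, this says that $I(\Lambda)$ is the kernel of restriction to the cusps.

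In rank three over $\mathbb Q$, we claim that $I=D$. It suffices to check that $E_1^{1,2}=E_1^{2,1}=0$.

- If $|P|=1$, then $\Delta_P\cong\mathrm{GL}_2(\mathbb Z)$. The term $(i,j)=(2,0)$ vanishes because this group is virtually free. The term $(1,1)$ vanishes because the central element $-1$ acts on the coefficients by $-1$. The term $(0,2)$ vanishes by (5).
- If $|P|=2$, then $\Delta_P$ is the finite group of diagonal sign matrices of determinant one. Both simple roots are nontrivial on it, so $H^1(\mathfrak n_P;\mathbb C)^{\Delta_P}=0$.

We now show that the surviving part of (7) is
$$\bigoplus_P\Big(\bigotimes_jI(\Lambda_j)\Big)^{\Delta_P}.\tag{8}$$
A class in the $P$-summand of (8) is represented by the pullback to $e(P)$ of a closed compactly supported form on $\Delta_P\backslash X_P$. All its restrictions to deeper faces vanish. It is therefore a cocycle in the total complex given by (4), and it survives.

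Conversely, let $(\alpha_P)$ be an element of (7) killed by $d_1$. Represent each $\alpha_P$ by the pullback of a sum of products of closed special forms on the factors of $X_P$. By the claim, we may take the forms on rank-three factors to have compact support modulo $\mathrm{SL}(\Lambda_j)$.

Let $Q=P\cup\{W\}$ be a flag with one more member. The restriction of our representative to $e(Q)$ vanishes unless $W$ cuts a piece $\Lambda_j$ of rank two. In that case the factor belonging to $\Lambda_j$ restricts to an invariant one-form on $N_Q/N_P$. So the restriction has $W$-weight $1$ and all other weights $0$.

The different flags $P\subset Q$ thus contribute to different weight summands of the $Q$-component of $d_1$. Each contribution must vanish separately. Under (3) and Künneth, this contribution is restriction to the cusp $W$ on $D(\Lambda_j)$, tensored with the identity on the other factors. Letting $W$ vary gives $\alpha_P\in\bigotimes I(\Lambda_j)$. This proves (8).

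Finally, $\Delta_P$ acts on $\bigotimes I(\Lambda_j)$ through the kernel of the product map $(\mathcal O^\times)^{\ell+1}\to\mathcal O^\times$. A character $(\epsilon_0,\dots,\epsilon_\ell)$ is trivial on this kernel exactly when all the $\epsilon_j$ are equal. The $P$-summand of (8) therefore has dimension $\sum_\epsilon\prod_ji_\epsilon(\Lambda_j)$. Summing over classes of flags proves (b).

**Part (c).** We have $\mathbb C[\mathbb P^1(\mathbb F_p)]=\mathbb C\oplus\mathrm{St}_2(\mathbb F_p)$ and $H^1(\mathrm{SL}_2(\mathbb Z);\mathbb C)=0$. Shapiro's lemma therefore identifies $I(\mathbb Z^2)$ with $H^1(X_0(p);\mathbb C)$. The matrix $\operatorname{diag}(-1,1)$ acts on $X_0(p)$ by an antiholomorphic involution, so each of its eigenspaces has dimension $g_p$.

We showed that $I(\mathbb Z^3)=D(\mathbb Z^3)$, which has dimension $c_p$. In ranks one and three, $\mathbb Z^\times$ acts trivially, because $-1$ is a central matrix of determinant $-1$.

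So in ranks $1,2,3$, the numbers $i_\epsilon$ are $(1,g_p,c_p)$ for the trivial character and $(0,g_p,0)$ for the sign character. Summing over ordered sequences gives the two geometric series. ∎

**Remark (codimension one).** Suppose $\mathcal O^\times$ is infinite. For each class of complete flags, $E_1^{n-1,1}$ contains a copy of $H^1((\mathcal O^\times)^{n-1};\mathbb C)$. This term lies in the last column. No differential hits it, because (7) vanishes for $\ell<n-1$. By Poincaré duality, $\mathrm{St}_n(k)$ occurs in $H^{\nu-1}(\Gamma_n(\mathfrak p);\mathbb C)$ with multiplicity at least
$$h^{n-1}(n-1)(r+s-1)>0.$$
Thus Theorem B of [Sca], which asserts multiplicity zero there, also fails. By [Pal], its hypotheses hold for $\mathcal O=\mathbb Z[\sqrt2]$, $\mathfrak p=(3+\sqrt2)$ and $n\ge3$.

## References

- [BaS] U. Bader, R. Sauer, *Higher Kazhdan property and unitary cohomology of arithmetic groups*, arXiv:2308.06517.
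- [BM] D. Barbasch, A. Moy, *Whittaker models with an Iwahori fixed vector*, Contemp. Math. 177 (1994).
- [Bo] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. ÉNS 7 (1974).
- [BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).
- [BW] A. Borel, N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., AMS, 2000.
- [Ca] R. Carter, *Finite groups of Lie type*, Wiley, 1985.
- [CFP] T. Church, B. Farb, A. Putman, *Integrality in the Steinberg module and the top-dimensional cohomology of $\mathrm{SL}_n\mathcal O_K$*, Amer. J. Math. 141 (2019).
- [GHM] M. Goresky, G. Harder, R. MacPherson, *Weighted cohomology*, Invent. Math. 116 (1994).
- [Kob] T. Kobayashi, *Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III*, Invent. Math. 131 (1998).
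- [Kos] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).
- [LSc] R. Lee, J. Schwermer, *Cohomology of arithmetic subgroups of $\mathrm{SL}_3$ at infinity*, J. Reine Angew. Math. 330 (1982).
- [LSz] R. Lee, R. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).
- [LiS] J.-S. Li, B. Sun, *Low degree cohomologies of congruence groups*, arXiv:1901.00719.
- [Ma] Yu. Manin, *Parabolic points and zeta functions of modular curves*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).
- [MPP] J. Miller, P. Patzt, A. Putman, *On the top dimensional cohomology groups of congruence subgroups of $\mathrm{SL}_n(\mathbb Z)$*, Geom. Topol. 25 (2021).
- [Pal] U. Pal, *The top cohomology of principal congruence subgroups of special linear groups over Euclidean number rings*, arXiv:2605.05087.
- [Po] Z. Porat, *On the cuspidal cohomology of Iwahori congruence subgroups of $\mathrm{SL}(3,\mathbb Z)$*, arXiv:2609.01776.
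- [Sca] M. Scalamandre, *High-degree cohomology of congruence subgroups of $\mathrm{SL}_n(\mathcal O)$ via cohomology of $S$-arithmetic groups*, arXiv:2607.08600.
- [Sh] J. Shalika, *The multiplicity one theorem for $\mathrm{GL}_n$*, Ann. of Math. 100 (1974).
- [vE] W. van Est, *A generalization of the Cartan–Leray spectral sequence I, II*, Indag. Math. 20 (1958).
- [Vo] D. Vogan, *Gelfand–Kirillov dimension for Harish-Chandra modules*, Invent. Math. 48 (1978).
- [VZ] D. Vogan, G. Zuckerman, *Unitary representations with non-zero cohomology*, Compositio Math. 53 (1984).
- [Zu] S. Zucker, *$L_2$ cohomology of warped products and arithmetic groups*, Invent. Math. 70 (1982).
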